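\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\orb}{O}
\DeclareMathOperator{\POL}{POL}
\newcommand{\C}{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Generic skew-symmetric matrix polynomials\\
with bounded rank: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Dmytryshyn and Dopico: among the
$m\times m$ complex skew-symmetric matrix polynomials of odd grade $d$ and rank
at most $2r<m$, those with one explicit complete eigenstructure are dense. The
proof factors every such polynomial as $M^TJM$, with $J$ constant, and perturbs
$M$. It needs neither linearizations nor the theory of matrix pencils, and it
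covers even grades at the same time.
\end{abstract}

\section{Introduction}

A set of matrix polynomials with bounded rank and degree can be described by
listing its generic complete eigenstructures. For unstructured pencils and
polynomials the lists are given in \cite{DeDo08,DmDo17}. Dmytryshyn and Dopico
\cite{DmDo18} showed that for singular skew-symmetric polynomials of odd grade
the list has a single entry, in which there are no eigenvalues and the minimal
indices differ by at most one. Their proof settles the case of pencils with the
canonical form under congruence \cite{Thom91} and the description of all
inclusions between orbit closures \cite{DmKa14}. It then passes to polynomials
through a skew-symmetric linearization, using three results of \cite{Dmyt17}: an
existence theorem for prescribed eigenstructures, a formula for the minimal
indices of the linearization, and a theorem on its perturbations. De Ter\'an,
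Dmytryshyn, and Dopico \cite{DeDD24} extended the result to even grades by
raising the grade by one and applying the same machinery.

In this paper we prove the theorem for all grades without any of these tools.
We show that \emph{every} skew-symmetric polynomial of grade $d$ and rank at
most $2r$ is a sum of $r$ terms $uv^T-vu^T$ with $\deg u+\deg v\le d$. Within
their degree bounds, the $2r$ vectors in this sum can be perturbed freely, since
the skew-symmetry and the bounds on the rank and the degree persist
automatically. The eigenstructure produced by a generic perturbation is then
found by counting dimensions.

Both steps have close relatives in the literature. Sums of rank-one terms were
used to describe unstructured pencils of bounded rank in \cite{DeDL17}. For
skew-symmetric pencils, such a decomposition was derived from the canonical form
by De Ter\'an, Mehl, and Mehrmann \cite{DeMM22}. For arbitrary $d$, the closest
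result appears in the work of Dmytryshyn, Dopico, and Hellberg
\cite[Sect.~3]{DmDH26}, where the decomposition is obtained for polynomials
\emph{without eigenvalues}, and the density of those polynomials is deduced from
the theorem of \cite{DeDD24,DmDo18}. Our contribution is a short induction that
needs no assumption on the eigenvalues, so that the theorem can be deduced from
the decomposition instead. The perturbation step is a result of Dopico and Van
Dooren \cite[Sects.~5 and~6]{DoVD19} on polynomials with bounded row degrees. We
borrow their trimmed Sylvester matrices and prove directly the facts that we
need about them.

Section~\ref{sec.prelim} recalls the definitions and one classical property of
minimal bases. The decomposition is established in Section~\ref{sec.fact}, and
Section~\ref{sec.main} derives from it the main result, Theorem~\ref{mainth}.
Section~\ref{sec.concl} comments on the scope of the method.

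All matrices are complex unless stated otherwise. The rank of a matrix
polynomial is its rank over the field $\C(\lambda)$, and $\deg 0=-\infty$.

\section{Preliminaries on skew-symmetric matrix polynomials}\label{sec.prelim}

Let $\POL^{ss}_{d,m\times m}$ be the vector space, with its Euclidean topology,
of the skew-symmetric polynomials of \emph{grade} $d$,
\[
P(\lambda)=\lambda^dA_d+\dots+\lambda A_1+A_0,\qquad
A_i=-A_i^T\in\C^{m\times m},
\]
where $A_d=0$ is allowed. As $P$ is a skew-symmetric matrix over $\C(\lambda)$,
its rank is even and $x^TPx=0$ for all $x\in\C(\lambda)^m$.

A number $z\in\C$ is an \emph{eigenvalue} of $P$ if $\rank P(z)<\rank P$, and
$\infty$ is an eigenvalue if $\rank A_d<\rank P$. The eigenvalues are exactly
the points at which $P$ has elementary divisors. A \emph{minimal basis} of a
subspace $\mathcal V\subseteq\C(\lambda)^m$ is a polynomial basis with the least
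possible sum of degrees. Its degrees depend only on $\mathcal V$ and are the
\emph{minimal indices} of $\mathcal V$ \cite{Forn75}. The left and right minimal
indices of $P$ are those of its left and right null-spaces over $\C(\lambda)$;
the two lists agree because $P^T=-P$. The finite and infinite elementary
divisors and the minimal indices form the \emph{complete eigenstructure} of $P$.
The \emph{orbit} $\orb(P)$ consists of the elements of $\POL^{ss}_{d,m\times m}$
that share this eigenstructure, and $\overline{\orb}(P)$ is its closure.

The next lemma is Forney's predictable degree property. We include the standard
proof for completeness.

\begin{lemma}[\cite{Forn75}]\label{forney}
Let $b_1,\dots,b_p$ be a minimal basis of $\mathcal V$, and let
$x=\sum_i c_ib_i$, with $c_i\in\C(\lambda)$, be a polynomial vector. Then each
$c_i$ is a polynomial and $\deg c_i+\deg b_i\le\deg x$.
\end{lemma}

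\begin{proof}
Let $0\ne\gamma\in\C^p$ and $e=\max\{\deg b_i:\gamma_i\ne0\}$. If $\gamma$ were
a linear relation among the values $b_i(z)$ at some $z\in\C$, or among the
leading coefficients of the $b_i$, then $(\lambda-z)^{-1}\sum_i\gamma_ib_i$ or
$\sum_i\gamma_i\lambda^{e-\deg b_i}b_i$, respectively, would be a polynomial
vector of degree less than $e$ that could replace a basis vector of degree $e$.
So there are no such relations. The independence of the $b_i(z)$ prevents the
$c_i$ from having a pole at $z$, and the independence of the leading
coefficients prevents the terms of highest degree in $\sum_ic_ib_i$ from
cancelling.
\end{proof}

Write $\Pi_j$ for the $j$-dimensional space of scalar polynomials of degree less
than $j$. If $\mathcal V$ has the minimal indices
$\varepsilon_1,\dots,\varepsilon_p$, then Lemma~\ref{forney} gives
\begin{equation}\label{count}
\dim_\C(\mathcal V\cap\Pi_j^m)=\sum_{i=1}^p\max\{0,\,j-\varepsilon_i\},
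\qquad j=0,1,2,\dots
\end{equation}

\section{Factorization of skew-symmetric matrix polynomials with bounded rank}
\label{sec.fact}

In this section we lower the rank of a skew-symmetric polynomial two units at a
time, in the manner of Wedderburn's rank reduction. The degrees are controlled
by expanding the columns in a minimal basis, as in the unstructured
factorizations of \cite{DmDV23}.

\begin{lemma}\label{decomp}
Every $P\in\POL^{ss}_{d,m\times m}$ of rank at most $2r$ can be written as
\begin{equation}\label{sum}
P=\sum_{i=1}^r\,(u_iv_i^T-v_iu_i^T),\qquad
\deg u_i\le a_i,\quad\deg v_i\le d-a_i,
\end{equation}
for some $u_i,v_i\in\C[\lambda]^m$ and some integers $0\le a_i\le d$.
\end{lemma}

\begin{proof}
We use induction on $r$. If $P=0$, in particular if $r=0$, take all $u_i$,
$v_i$, and $a_i$ to be zero. Otherwise let $b_1,\dots,b_p$, with
$1\le p\le2r$, be a minimal basis of the column space of $P$ over $\C(\lambda)$.
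Lemma~\ref{forney}, applied to each column of $P$, gives
\[
P=b_1c_1^T+\dots+b_pc_p^T,\qquad
c_i\in\C[\lambda]^m,\quad\deg b_i+\deg c_i\le d.
\]
Since $\rank P=p$, we have $c_1\neq0$, and so $0\le\deg b_1\le d$.

Choose $x\in\C(\lambda)^m$ with $x^Tb_1=1$ and $x^Tb_i=0$ for $i\ge2$. Then
$c_1=P^Tx=-Px$ lies in the column space of $P$, and its coordinate along $b_1$
is $x^Tc_1=-x^TPx=0$. Hence all the columns of
\[
P':=P-(b_1c_1^T-c_1b_1^T)=c_1b_1^T+b_2c_2^T+\dots+b_pc_p^T
\]
lie in the span of $b_2,\dots,b_p$, and $\rank P'<2r$. But
$P'\in\POL^{ss}_{d,m\times m}$ has even rank, so $\rank P'\le2r-2$. Apply the
induction hypothesis to $P'$, and put $u_r=b_1$, $v_r=c_1$, and $a_r=\deg b_1$.
\end{proof}

For a list $q=(q_1,\dots,q_p)$ of nonnegative integers, let $\mathcal R_q$ be
the vector space of the $p\times m$ matrix polynomials whose $i$th row has
degree at most $q_i$ for each $i$. If $M$ is the matrix with rows
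$u_1^T,v_1^T,\dots,u_r^T,v_r^T$, then \eqref{sum} reads
\begin{equation}\label{fact}
P=M^TJM,\qquad M\in\mathcal R_q,\qquad q=(a_1,d-a_1,\dots,a_r,d-a_r),
\end{equation}
where $J$ is the direct sum of $r$ copies of
$\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. The list $q$
depends on $P$, but its sum is always $rd$.

\section{Generic skew-symmetric matrix polynomials of arbitrary grade}
\label{sec.main}

We now perturb the factor $M$ inside $\mathcal R_q$. For $M\in\mathcal R_q$ and
$j\ge0$, consider the $\C$-linear map
\[
T_j(M):\ \Pi_j^m\longrightarrow\Pi_{j+q_1}\times\dots\times\Pi_{j+q_p},
\qquad x\longmapsto Mx.
\]
Its matrix is the trimmed Sylvester matrix of \cite{DoVD19}, where it is shown
to have full rank generically. A single example suffices to prove this.

\begin{lemma}\label{generic}
Let $k=m-p\ge1$, $n=q_1+\dots+q_p$, and $j\ge0$. Then
\begin{equation}\label{kernel}
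\dim\ker T_j(M)=\max\{0,\,kj-n\}
\end{equation}
for all $M$ in an open dense subset of $\mathcal R_q$.
\end{lemma}

\begin{proof}
The case $j=0$ is trivial, so let $j\geq1$. The domain and the target of
$T_j(M)$ have dimensions $mj$ and $pj+n$. Thus ``$\ge$'' always holds in
\eqref{kernel}, with equality if and only if some maximal minor of $T_j(M)$ is
nonzero. These minors are polynomials in the coefficients of $M$, so it is
enough to find one $M$ for which ``$\le$'' holds.

Put $g_i=(\lambda-i)^{q_i}$ for $i=1,\dots,p$. Let $N$ be the $p\times k$ matrix
whose $(i,\ell)$ entry is the remainder of $\lambda^{(\ell-1)j}$ on division by
$g_i$, and let
\[
M=\begin{bmatrix}\diag(g_1,\dots,g_p)&N\end{bmatrix}\in\mathcal R_q.
\]
To a vector $(y,w)\in\Pi_j^p\times\Pi_j^k$ in $\ker T_j(M)$ assign the
polynomial
\[
f=w_1+\lambda^jw_2+\dots+\lambda^{(k-1)j}w_k\in\Pi_{kj}.
\]
This linear assignment is injective, because the coefficients of $f$ are those
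of $w_1,\dots,w_k$ in succession, and $g_iy_i=-(Nw)_i$. Moreover,
$f\equiv(Nw)_i\equiv0\pmod{g_i}$ for every $i$. The $g_i$ are pairwise coprime,
so $f$ is a multiple of $g_1\cdots g_p$, which has degree $n$. Such multiples
form a subspace of $\Pi_{kj}$ of dimension $\max\{0,kj-n\}$.
\end{proof}

We can now prove the main result. It is \cite[Thm.~5.2]{DmDo18} for odd $d$, and
is due to \cite{DeDD24} for even $d$.

\begin{theorem}\label{mainth}
Let $m$, $r$, and $d$ be integers with $d\ge1$ and $2\le2r\le m-1$, and define
the integers $\beta$ and $t$ by
\[
rd=(m-2r)\beta+t,\qquad 0\le t<m-2r.
\]
There exists $W\in\POL^{ss}_{d,m\times m}$ such that
\begin{itemize}
\item[\rm(a)] $W$ has degree exactly $d$, rank exactly $2r$, and no finite or
infinite elementary divisors;
\item[\rm(b)] the left minimal indices of $W$, and also the right ones, are
$\beta+1$ taken $t$ times and $\beta$ taken $m-2r-t$ times.
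\end{itemize}
The set $\mathcal S=\{P\in\POL^{ss}_{d,m\times m}:\rank P\le2r\}$ is closed, and
$\mathcal S=\overline{\orb}(W)$.
\end{theorem}

\begin{proof}
The set $\mathcal S$ is closed, since it is defined by the vanishing of all the
coefficients of all the minors of order $2r+1$. Conditions (a) and (b) describe
one complete eigenstructure, and every polynomial with this eigenstructure lies
in $\mathcal S$. It therefore suffices to approximate each $P\in\mathcal S$ by
elements of $\POL^{ss}_{d,m\times m}$ that satisfy (a) and (b). As
$0\in\mathcal S$, this also proves that $W$ exists.

Factor $P=M^TJM$ as in \eqref{fact}, and put $k=m-2r$. Apply
Lemma~\ref{generic} with $p=2r$, $n=rd=k\beta+t$, and
$j=\beta,\beta+1,\beta+2$. The intersection of three open dense sets is dense,
so there are $L\in\mathcal R_q$ arbitrarily close to $M$ with
\begin{equation}\label{three}
\dim\ker T_j(L)=0,\ \ k-t,\ \ 2k-t\qquad\text{for}\qquad
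j=\beta,\ \ \beta+1,\ \ \beta+2,
\end{equation}
respectively. The polynomial $Q=L^TJL$ is a sum of the form \eqref{sum}, so it
belongs to $\POL^{ss}_{d,m\times m}$, and it tends to $P$ as $L$ tends to $M$.
We check that $Q$ satisfies (a) and (b).

(a) By \eqref{three}, the rank of $T_{\beta+1}(L)$ is
$m(\beta+1)-(k-t)=2r(\beta+1)+n$, so this map is surjective. Evaluating $Lx$ at
$z\in\C$ shows that $L(z):\C^m\to\C^{2r}$ is surjective. Let $H$ be the constant
matrix whose $i$th row is the coefficient of $\lambda^{q_i}$ in the $i$th row of
$L$. Taking the coefficient of $\lambda^{\beta+q_i}$ in the $i$th entry of $Lx$,
for each $i$, shows that $H$ is surjective too. Hence
\[
\rank\bigl(L(z)^TJL(z)\bigr)=2r\quad\text{for all }z\in\C,
\qquad\rank(H^TJH)=2r.
\]
The first matrix is $Q(z)$. The second is the coefficient of $\lambda^d$ in $Q$,
because $q_{2i-1}+q_{2i}=d$. Thus $Q$ has degree $d$, rank $2r$, and no finite
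or infinite eigenvalues.

(b) Since $L^TJ$ has full column rank, $Q$ and $L$ have the same right
null-space $\mathcal V$, of dimension $k$, and
$\ker T_j(L)=\mathcal V\cap\Pi_j^m$. By \eqref{count}, the first value in
\eqref{three} says that all the minimal indices of $\mathcal V$ are at least
$\beta$. Also by \eqref{count}, the number of indices not exceeding $j$ is
$\dim\ker T_{j+1}(L)-\dim\ker T_j(L)$. This number is $k-t$ for $j=\beta$ and
$k$ for $j=\beta+1$. So $k-t$ right minimal indices equal $\beta$ and the other
$t$ equal $\beta+1$. The left minimal indices are the same by skew-symmetry.
\end{proof}

\begin{remark}
Two skew-symmetric pencils of the same size have the same complete
eigenstructure if and only if they are congruent \cite{Thom91}. With this
translation, the case $d=1$ of Theorem~\ref{mainth} is the statement about
congruence orbits in \cite[Thm.~3.1]{DmDo18}.
\end{remark}

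\section{Conclusions and future work}\label{sec.concl}

The proof above explains why the generic eigenstructure is unique. The
null-space of a generic element of $\mathcal R_q$ has minimal indices that
depend on the entries of $q$ only through their sum, and skew-symmetry groups
these entries into $r$ pairs, each with sum $d$. The parity of $d$ plays no
role.

It is natural to ask whether other structures can be treated in the same way,
for instance symmetric polynomials of even grade. Lemma~\ref{generic} involves
no structure and remains available. Lemma~\ref{decomp}, however, uses both the
identity $x^TPx=0$ and the evenness of the rank, and would need a substitute.

\end{document}
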